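\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

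\title[The velocity of biased 1d Mott hopping: a short proof]
{The velocity of biased 1d Mott variable range hopping: a short proof and sharp criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one--dimensional Mott random walk is a long--range random walk on a
marked point process. Faggionato, Gantert and Salvi showed that an external
field makes it transient, found conditions for positive and for zero
velocity, and constructed the stationary distribution of the environment
viewed from the walker.

We prove their theorems by an elementary argument, consisting of one Green
function estimate and the ergodic theorem for a family of excursions. It
needs no truncation, no weak limits and no separate treatment of the
zero--velocity case. It also shows that the velocity always exists, and it
gives necessary and sufficient conditions for ballisticity in a general
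ergodic environment, in both continuous and discrete time.
\end{abstract}

\maketitle

\section{Introduction}

In a strongly disordered solid at low temperature, electrons are localized
around impurities and carry current by hopping between them \cite{AHL,MA}.
A standard model for this mechanism is the Mott random walk. It moves on a
random set of points $x_i$ with energy marks $E_i$ and, in dimension one
and under a field of intensity $\la\in(0,1)$, it jumps from $x_i$ to $x_j$
at rate
\[
\exp\{-|x_i-x_j|+\la(x_j-x_i)+u(E_i,E_j)\}\,,
\]
where $u$ is bounded and symmetric. For the walk without field see
\cite{CF,FM,FSS}.

The biased walk was analyzed by Faggionato, Gantert and Salvi \cite{FGS}.
Write $Z_k=x_{k+1}-x_k$. Their main theorem says that the walk is transient
to the right, that it is ballistic if $\bbE[e^{(1-\la)Z_0}]<\infty$ and $u$
is continuous, and that it has zero velocity if
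$\bbE[e^{(1-\la)Z_0-(1+\la)Z_{-1}}]=\infty$. Their second theorem provides,
in the first case, a stationary distribution for the environment viewed from
the walker. We give a new proof of both (Theorems \ref{teo1} and
\ref{teo2}). The proof does not use the continuity of $u$, and it closes the
gap between the two moment conditions.

\smallskip

Let us compare the methods. For nearest neighbor walks the increments of the
first passage times are stationary, and the law of large numbers follows
from the ergodic theorem \cite{A,So}. Long jumps destroy this stationarity,
since the walker may skip sites. For this reason \cite{FGS} adapts a scheme
of Comets and Popov \cite{CP}. Long jumps are suppressed, regeneration times
and a stationary distribution are built for each truncated walk, the
densities are bounded uniformly by capacity estimates, and the truncation is
removed through a weak limit. Zero velocity is obtained by a second
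construction, an infinite sequence of quantile couplings. The density bounds
are refined in \cite{FGS2}, again through the truncated walks. The law of
large numbers for long jumps in \cite{W} assumes that the probability of a
jump to the right neighbor is bounded from below, which in general is false
here.

Our approach restores stationarity directly. From \emph{every} site $k$ we
run an independent copy of the walk until it first jumps beyond $k$. The
walk from the origin is a concatenation of some of these excursions. Their
overshoots have uniformly geometric tails, so there are sites which no
excursion jumps over. Beyond such a site, the excursions used by the walker
are those indexed by a stationary random subset of $\bbZ$. The ergodic
theorem then gives the law of large numbers, whether or not the mean
duration of an excursion is finite. This mean is computed up to constants by
reversibility, in Lemma \ref{green}.

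Several of these ideas have appeared before. Slonim \cite{Sl} concatenates
independent finite walks started from all sites, and uses their coalescence
to build a stationary walk from $-\infty$, for bounded jumps in an i.i.d.\
environment. For a random map $k\mapsto k+a_k$ with i.i.d.\ displacements,
the sites that are never jumped over are the ``original ancestors'' of
Baccelli and Sodre \cite{BS}, who express their density by the product used
in Lemma \ref{barriere}. The bound on the overshoot is essentially the one
in \cite[Sec.~3]{FGS}, and the symmetry of the Green function and the
last--exit decomposition are classical. What we add is that these tools,
applied to the excursions between records, handle the untruncated Mott walk
in all regimes at once. No result of the papers just mentioned is used in
the proofs.

\subsection{Outline}
Section \ref{modello} contains the model and the results. The estimates on a
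single excursion are in Section \ref{stime}, and the regenerative structure
is in Section \ref{rigenerazione}. These two sections are the whole
argument. The stationary distribution is read off from them in Section
\ref{stazionaria}, and the statements on transience and velocity in Sections
\ref{lgn} and \ref{regimi}.

\section{Mott random walk and main results}\label{modello}

Fix $d>0$, $\la\in(0,1)$ and a bounded, symmetric, measurable function
$u:\bbR^2\to\bbR$. An environment is a sequence
$\om=(Z_k,E_k)_{k\in\bbZ}$ in $\Omega:=([d,\infty)\times\bbR)^{\bbZ}$, and
$\tau_\ell\om:=(Z_{k+\ell},E_{k+\ell})_{k\in\bbZ}$. The law $\bbP$ of $\om$,
with expectation $\bbE$, is assumed to satisfy:
\begin{itemize}
\item[(A1)] $\bbP$ is invariant and ergodic for $\tau_1$;
\item[(A2)] $\bbE[Z_0]<\infty$.
\end{itemize}
Define the points $x_k$ by $x_0=0$ and $x_{k+1}=x_k+Z_k$. Set $r_{i,i}:=0$
and
\[
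r_{i,j}(\om):=\exp\{-|x_i-x_j|+\la(x_j-x_i)+u(E_i,E_j)\}
\quad (i\neq j)\,,\qquad r(\om):=\sum_{j\in\bbZ}r_{0,j}(\om)\,.
\]
Since $|x_j|\geq d|j|$, the function $r$ is bounded. Hence the
continuous--time chain $(\bbX_t)_{t\geq0}$ on $\bbZ$ with rates $r_{i,j}$
does not explode. Let $(X_n)_{n\geq0}$ be its jump chain, with transition
probabilities $p_{i,j}$. We write $\bP^\om_i$ and $\bE^\om_i$ for the law and
the expectation when the starting point is $i$. The \emph{Mott random walk}
and its discrete--time version are
\[
\bbY_t:=x_{\bbX_t}\,,\qquad Y_n:=x_{X_n}\,,
\]
and $\om_n:=\tau_{X_n}\om$ is the \emph{environment viewed from the walker}.
For statements about the walk, ``a.s.'' means $\bP_0^\om$--a.s.\ for
$\bbP$--a.a.\ $\om$. Finally, let
\begin{equation}\label{defS}
\Sigma:=\sum_{i\geq1}\bbE\Big[e^{(1-\la)(Z_0-Z_{-i})
-2\la(Z_{-1}+\dots+Z_{-i})}\Big]\,.
\end{equation}

\begin{TheoremA}\label{teo1}
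The following holds.
\begin{itemize}
\item[(i)] Transience and law of large numbers: a.s., $\bbY_t\to+\infty$ and
$Y_n\to+\infty$, and the limits
\[
v_\bbY:=\lim_{t\to\infty}\frac{\bbY_t}{t}\,,\qquad
v_Y:=\lim_{n\to\infty}\frac{Y_n}{n}
\]
exist. They are deterministic and finite.
\item[(ii)] Ballistic regime: if $\bbE[e^{(1-\la)Z_0}]<\infty$, then
$v_\bbY>0$ and $v_Y>0$.
\item[(iii)] Sub--ballistic regime: if
$\bbE[e^{(1-\la)Z_0-(1+\la)Z_{-1}}]=\infty$, then $v_\bbY=v_Y=0$. This is
the case when $\bbE[e^{(1-\la)Z_0}]=\infty$ and $\bbE[Z_{-1}|Z_0]$ is
bounded.
\item[(iv)] Sharp criteria: $v_\bbY>0$ if and only if
$\bbE[e^{(1-\la)Z_0}]<\infty$, and $v_Y>0$ if and only if $\Sigma<\infty$.
\end{itemize}
\end{TheoremA}

\begin{Remark}
Parts (i)--(iii) contain \cite[Thm.~1]{FGS}. To our knowledge, part (iv) and
the existence of the velocities outside the regimes (ii) and (iii) are new.
The condition $\Sigma<\infty$ is the criterion obtained in
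\cite[App.~C]{FGS} for the walk restricted to nearest neighbor jumps.
\end{Remark}

For the second result we introduce the conductances
$c_{i,j}:=e^{2\la x_i}r_{i,j}=c_{j,i}$ and the function
\begin{equation}\label{defW}
W(\om):=r(\om)\sum_{k\geq0}\frac1{c_{k,k+1}(\om)}\,.
\end{equation}
Note that $W\geq1$, since $r\geq c_{0,1}$.

\begin{TheoremA}\label{teo2}
Suppose that $\Sigma<\infty$, which holds in particular if
$\bbE[e^{(1-\la)Z_0}]<\infty$.
\begin{itemize}
\item[(i)] $W\in L^1(\bbP)$, and the Markov chain $(\om_n)_{n\geq0}$ has an
invariant and ergodic distribution $\bbQ\ll\bbP$ such that, for constants
$\gamma,\gamma'\in(0,\infty)$,
\[
\gamma\leq\gamma W\leq\frac{d\bbQ}{d\bbP}\leq\gamma' W\qquad
\bbP\text{--a.s.}
\]
\item[(ii)] Let $\varphi(\om):=\sum_k k\,p_{0,k}(\om)$ be the local drift.
Then
\[
v_Y=\bbE[Z_0]\,\bbQ[\varphi]\,,\qquad v_\bbY=\frac{v_Y}{\bbQ[1/r]}\,.
\]
Here $\bbQ[\varphi]\in(0,\infty)$ and $\bbQ[1/r]\in(0,\infty]$. The latter
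is finite if and only if $\bbE[e^{(1-\la)Z_0}]<\infty$.
\end{itemize}
\end{TheoremA}

\begin{Remark}
This contains \cite[Thm.~2]{FGS}, where the density is bounded from above by
a multiple of
$(c_{-1,0}+c_{0,1})\sum_{k\geq0}(k+2)^2e^{(1-\la)Z_k-2\la x_k}$. By
\eqref{vicini} below, that function dominates $W$ up to a constant. An upper
bound of the order of $W$ was later proved in \cite{FGS2}. In the first
arXiv version of \cite{FGS} the quotient in (ii) is misprinted as a product;
the proof given there yields the quotient.
\end{Remark}

\subsection{Comments on the assumptions}
The lower bound $Z_k\geq d$, which we have built into $\Omega$, and
(A1), (A2) are the standing assumptions of \cite{FGS}. That paper also
requires that $\om$ is a.s.\ not periodic and, for ballisticity, that $u$ is
continuous. We need neither.

\subsection{An example}
The two criteria in Theorem \ref{teo1}--(iv) are not equivalent. Suppose
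that $|Z_{k+1}-Z_k|\leq L$ for all $k$. Fix $i\geq1$ and let
$s:=Z_0-Z_{-i}$, so that $s\leq iL$ and $s\leq Z_0$. Then
\[
Z_{-1}+\dots+Z_{-i}\geq\sum_{l=1}^{i}(s-lL)_+=\sum_{l\geq1}(s-lL)_+
\geq\frac{(s-L)_+^2}{2L}\,.
\]
The left side is also at least $id$. So the $i$-th exponent in \eqref{defS}
is at most
\[
(1-\la)s-\la\frac{(s-L)_+^2}{2L}-\la di\leq \text{const}-\la di\,,
\]
and $\Sigma<\infty$. If moreover $\bbE[e^{(1-\la)Z_0}]=\infty$, we get
$v_Y>0=v_\bbY$.

The birth and death chain $(Z_k)$ in Example 1 of the first arXiv version of
\cite{FGS} is of this type, and both velocities are stated there to be
positive. This is right for $v_Y$ but not for $v_\bbY$: the local drift is
positive, but the mean holding time $1/r$ is of order $e^{(1-\la)Z_0}$ and
is not integrable.

\section{The random walk on $\bbZ$ up to its first passage to the right}
\label{stime}

The estimates in this section hold for every $\om\in\Omega$. From now on $C$
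denotes positive constants depending only on $\la,d,u$, and $f\asymp g$
means $C^{-1}g\leq f\leq Cg$.

\subsection{Estimates on conductances}
Let $\pi(i):=\sum_jc_{i,j}$, so that $p_{i,j}=c_{i,j}/\pi(i)$ and
$\pi(0)=r$. From the definitions,
\begin{equation}\label{trasla}
c_{i,j}(\tau_k\om)=e^{-2\la x_k}c_{i+k,j+k}(\om)\,.
\end{equation}
In particular $p_{i,j}(\tau_k\om)=p_{i+k,j+k}(\om)$, and
\begin{equation}\label{massa}
\pi(j)=e^{2\la x_j}r(\tau_j\om)\leq Ce^{-2\la d|j|}\,,\qquad j\leq0\,.
\end{equation}
For $i<j$ we have $c_{i,j}=\exp\{(1+\la)x_i-(1-\la)x_j+u(E_i,E_j)\}$. Set
$\theta:=e^{-(1-\la)d}$, $B:=e^{2\|u\|_\infty}$ and $K:=B/(1-\theta)^2>1$.
Since all gaps are at least $d$, for $i<j$ we get
\begin{equation}\label{taglio}
c_{i-a,j+b}\leq B\theta^{a+b}c_{i,j}\quad(a,b\geq0)\,,
\qquad\text{hence}\qquad
\sum_{a,b\geq0}c_{i-a,j+b}\leq Kc_{i,j}\,.
\end{equation}
We also record that
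\begin{equation}\label{vicini}
c_{k,k+1}\asymp e^{2\la x_k-(1-\la)Z_k}\,,\qquad
\pi(k)\asymp c_{k-1,k}+c_{k,k+1}\,,
\end{equation}
where the second relation follows from \eqref{taglio}.

\subsection{Overshoot and expected number of visits}
Define
\[
T_\ell:=\inf\{n\geq0:X_n\geq\ell\}\,,\qquad
\bbT_\ell:=\inf\{t\geq0:\bbX_t\geq\ell\}\,,
\]
and let $N(j):=\#\{0\leq n<T_1:X_n=j\}$.

\begin{Lemma}\label{green}
For all $i,\ell\in\bbZ$ we have $\bP_i^\om(T_\ell<\infty)=1$. Moreover,
\begin{align}
&\bP^\om_0(X_{T_1}>m)\leq(1-1/K)^m\,, && m\geq1\,,\label{salto}\\
&\frac1{K^2}\,\frac{\pi(j)}{c_{0,1}}\leq\bE_0^\om[N(j)]
\leq\frac{\pi(j)}{c_{0,1}}\,, && j\leq0\,.\label{visite}
\end{align}
\end{Lemma}

\begin{proof}
For $i,j\leq0$ put $g(i,j):=\bE_i^\om[N(j)]/\pi(j)$. Reversing paths shows
that $g(i,j)=g(j,i)$. Decomposing according to the time and the site from
which the walk leaves $(-\infty,0]$, we get
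\begin{equation}\label{uscita}
\bP_i^\om(T_1<\infty,\,X_{T_1}=l)=\sum_{j\leq0}g(i,j)\,c_{j,l}\,,
\qquad i\leq0<l\,.
\end{equation}
Take $l=1$ and keep only the term $j=0$. This gives $g(i,0)c_{0,1}\leq1$,
which by symmetry is the upper bound in \eqref{visite}. Together with
\eqref{massa} it implies $\bE_0^\om[T_1]<\infty$. Applying this in the
shifted environments, we see that the walk started at any site $k$ a.s.\
enters $(k,\infty)$. By iteration, all the times $T_\ell$ are a.s.\ finite.

By \eqref{taglio}, $\sum_{b\geq0}c_{j,l+b}\leq Kc_{j,l}$ for $j<l$. Hence
\eqref{uscita} gives
\begin{equation}\label{rischio}
\bP_i^\om(X_{T_1}=l)\geq K^{-1}\,\bP_i^\om(X_{T_1}\geq l)\,,
\qquad i\leq0<l\,,
\end{equation}
and \eqref{salto} follows by induction on $m$.

Finally, by the strong Markov property,
\[
g(0,j)=g(j,0)=\bP_j^\om(X\text{ visits $0$ before }T_1)\,g(0,0)\,,
\qquad j\leq 0\,.
\]
For $j<0$ this probability is at least $\bP_j^\om(X_{T_0}=0)$, which is at
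least $1/K$ by \eqref{rischio} with $l=1$ in the environment $\tau_{-1}\om$.
So $K^{-1}g(0,0)\leq g(0,j)\leq g(0,0)$. Summing \eqref{uscita} over $l$ and
using \eqref{taglio},
\[
1=\sum_{j\leq0<l}g(0,j)\,c_{j,l}\leq K\,g(0,0)\,c_{0,1}\,.
\]
Therefore $g(0,j)\geq1/(K^2c_{0,1})$, which is the lower bound in
\eqref{visite}.
\end{proof}

\section{Regenerative structure}\label{rigenerazione}

\subsection{Excursions and barriers}
Let $U=(U_k)_{k\in\bbZ}$ be i.i.d.\ and independent of $\om$, each $U_k$
being an infinite sequence of independent uniform random variables. The pair
$(\om,U)$ is stationary and ergodic under the joint shift, being the product
of an ergodic system and a Bernoulli shift. (For product events whose second
factors depend on finitely many $U_k$'s, the Ces\`aro criterion for
ergodicity reduces at once to (A1); see \cite[Ch.~1]{Wa}.) We write
$\bP^\om$, $\bE^\om$ for the law and the expectation given $\om$.

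Using $U_k$ to sample the holding times and the jumps, by a rule which is the
same at all sites, run the continuous--time walk from $k$ until it enters
$(k,\infty)$. Call the resulting path the \emph{excursion} $e_k$, and call
$\phi(k)>k$ its endpoint. By Lemma \ref{green}, $e_k$ has a.s.\ finitely many
jumps. The recentered path $e_k-k$ is a fixed measurable function of
$(\tau_k\om,U_k)$, and the excursions are independent under $\bP^\om$.

Let $\cO(k):=\{k,\phi(k),\phi(\phi(k)),\dots\}$ be the orbit of $k$. By the
strong Markov property at the successive records, the concatenation of the
excursions $e_k$, $k\in\cO(0)$, has law $\bP_0^\om$. We realize $\bbX$ and
$X$ in this way.

Call $b\in\bbZ$ a \emph{barrier} if $\phi(k)\leq b$ for all $k<b$, and set
\[
\cL:=\bigcup_{b\text{ barrier}}\cO(b)\,,\qquad
\rho(\om):=\bP^\om(0\in\cL)\,.
\]
The definition of $\cL$ commutes with shifts. The event $\{0\in\cL\}$
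depends only on $(e_k)_{k<0}$, so under $\bP^\om$ it is independent of $e_0$.

\begin{Lemma}\label{barriere}
For all $\om$ we have
$\rho(\om)\geq\delta:=\prod_{m\geq1}\big(1-(1-1/K)^m\big)>0$. A.s.\ there is
a barrier $b\geq0$, and then $\cO(0)\cap[b,\infty)=\cL\cap[b,\infty)$.
\end{Lemma}

\begin{proof}
By independence and \eqref{salto},
\[
\rho(\om)\geq\bP^\om(0\text{ is a barrier})
=\prod_{m\geq1}\bP^\om\big(\phi(-m)\leq0\big)\geq\delta\,.
\]
By ergodicity there is a.s.\ a barrier $b\geq0$. An orbit starting at or to
the left of a barrier cannot jump over it, and so contains it. Thus the
orbits of $0$ and of the barriers to the left of $b$ coincide with $\cO(b)$
on $[b,\infty)$. For the same reason the barriers to the right of $b$ belong
to $\cO(b)$, and hence so do all points of their orbits.
\end{proof}

\subsection{First passage times}
Define a measure $\mu$ on $\Omega$, possibly of infinite mass, by
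\begin{equation}\label{defmu}
\mu[f]:=\bbE\Big[\rho(\om)\,\bE^\om_0\Big[\sum_{n<T_1}f(\om_n)\Big]\Big]
=\sum_{j\leq0}\bbE\big[\rho(\om)\,\bE_0^\om[N(j)]\,f(\tau_j\om)\big]\,,
\qquad f\geq0\,.
\end{equation}

\begin{Proposition}\label{ergodico}
For every measurable $f:\Omega\to[0,\infty)$, a.s.
\[
\lim_{\ell\to\infty}\frac1\ell\sum_{n<T_\ell}f(\om_n)=\mu[f]\,,\qquad
\lim_{\ell\to\infty}\frac{\bbT_\ell}{\ell}=\mu[1/r]\,,
\]
where the limits may be infinite. In particular $T_\ell/\ell\to\mu[1]$ a.s.
\end{Proposition}

\begin{proof}
For the first limit, let $a_k$ be the sum of $f(\tau_j\om)$ over the sites
$j$ occupied by $e_k$ before its last jump, counted with multiplicity. For
the second, let $a_k$ be the duration of $e_k$. In both cases $a_k<\infty$
a.s., and the quantity to be divided by $\ell$ is
$\sum_{0\leq k<\ell}a_k\one_{k\in\cO(0)}$. By Lemma \ref{barriere},
replacing $\cO(0)$ by $\cL$ changes only finitely many terms. The sequence
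$(a_k\one_{k\in\cL})_{k\in\bbZ}$ is nonnegative, stationary and ergodic. By
Birkhoff's theorem (after truncation, if the mean is infinite) its averages
converge a.s.\ to
\[
\bbE\big[\bE^\om[a_0\one_{0\in\cL}]\big]
=\bbE\big[\rho(\om)\,\bE^\om[a_0]\big]\,.
\]
In the first case this is $\mu[f]$. In the second it is $\mu[1/r]$, because
the mean holding time at $j$ is $1/r(\tau_j\om)$.
\end{proof}

\begin{Lemma}\label{densita}
We have $\mu\ll\bbP$ and $\delta K^{-2}W\leq d\mu/d\bbP\leq W$. Moreover,
\begin{equation}\label{masse}
\mu[1]\asymp\bbE[W]\asymp1+\Sigma\,,\qquad
\mu[1/r]\asymp\bbE\big[e^{(1-\la)Z_0}\big]\,.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{trasla}, $\pi(-k)/c_{0,1}=(r/c_{k,k+1})\circ\tau_{-k}$. Hence, by
stationarity,
\begin{equation}\label{scambio}
\sum_{j\leq0}\bbE\Big[\frac{\pi(j)}{c_{0,1}}\,f(\tau_j\om)\Big]
=\bbE[Wf]\,,\qquad f\geq0\,.
\end{equation}
The bounds on the density now follow from \eqref{defmu}, \eqref{visite} and
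$\delta\leq\rho\leq1$. Taking $f=1$ in \eqref{scambio} and using
\eqref{vicini}, with $x_{-i}=-(Z_{-1}+\dots+Z_{-i})$, we get
\[
\bbE[W]\asymp1+\sum_{i\geq1}\bbE\Big[\frac{c_{-i,-i+1}}{c_{0,1}}\Big]
\asymp1+\Sigma\,.
\]
Finally, $\mu[1/r]\asymp\bbE[W/r]\asymp
\sum_{k\geq0}\bbE[e^{(1-\la)Z_k-2\la x_k}]$. The term $k=0$ equals
$\bbE[e^{(1-\la)Z_0}]$, and the $k$-th term is at most $e^{-2\la dk}$ times
this.
\end{proof}

\section{Stationary distribution of the environment viewed from the walker}
\label{stazionaria}

We prove Theorem \ref{teo2}--(i). This section is not needed for Theorem
\ref{teo1}. Suppose that $\Sigma<\infty$. By Lemma \ref{densita},
$W\in L^1(\bbP)$, and $\bbQ:=\mu/\mu[1]$ is a probability measure whose
density satisfies the required bounds.

Let $f\geq0$ be bounded and measurable. If $T_\ell\leq n<T_{\ell+1}$, the sum
$\sum_{m<n}f(\om_m)$ lies between the corresponding sums up to $T_\ell$ and
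up to $T_{\ell+1}$. So Proposition \ref{ergodico} gives
\begin{equation}\label{medie}
\lim_{n\to\infty}\frac1n\sum_{m<n}f(\om_m)=\bbQ[f]\qquad\text{a.s.}
\end{equation}
By linearity this holds for all bounded measurable $f$.

Let $\Pi f(\om):=\sum_kp_{0,k}(\om)f(\tau_k\om)$ be the transition operator
of $(\om_n)$. Taking expectations in \eqref{medie}, we get
$\frac1n\sum_{m<n}\bbE[\Pi^mf]\to\bbQ[f]$. The limit of the left side does
not change when $f$ is replaced by $\Pi f$. Hence $\bbQ[\Pi f]=\bbQ[f]$, that
is, $\bbQ$ is invariant.

For ergodicity, let $H$ be a bounded measurable shift--invariant function of
the path $(\om_n)_{n\geq0}$, and put $h(\om):=\bE_0^\om[H]$. By the Markov
property and martingale convergence,
$h(\om_n)=\bE_0^\om[H\,|\,X_0,\dots,X_n]\to H$ a.s. Then \eqref{medie} with
$f=h$ shows that $H=\bbQ[h]$ a.s. Since $\bbQ\ll\bbP$, $H$ is also a.s.\
constant when the initial distribution is $\bbQ$. \qed

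\section{Proof of Theorem \ref{teo1}: transience and law of large numbers}
\label{lgn}

Let $M_n:=\max_{m\leq n}X_m$ and $\bbM_t:=\max_{s\leq t}\bbX_s$. Both tend to
infinity by Lemma \ref{green}. Since $T_{M_n}\leq n<T_{M_n+1}$ and
$\bbT_{\bbM_t}\leq t<\bbT_{\bbM_t+1}$, Proposition \ref{ergodico} gives
\begin{equation}\label{massimo}
\frac{M_n}{n}\to\frac1{\mu[1]}\,,\qquad
\frac{\bbM_t}{t}\to\frac1{\mu[1/r]}\qquad\text{a.s.},
\end{equation}
with $1/\infty=0$. Both limits are finite by \eqref{masse}.

It remains to check that the walker stays close to its maximum. By (A1) and
(A2), $x_k/k\to\bbE[Z_0]$ and hence $Z_k/k\to0$ as $k\to\infty$, for
$\bbP$--a.a.\ $\om$. Let $D_k:=k-\min e_k$ be the depth of the excursion
$e_k$. By \eqref{visite}, \eqref{massa} and \eqref{vicini}, for $\eta>0$ and
$k\geq1$,
\[
\bP^\om(D_k\geq\eta k)\leq\sum_{j\leq-\eta k}\bE_0^{\tau_k\om}[N(j)]
\leq Ce^{(1-\la)Z_k-2\la d\eta k}\,.
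\]
This is summable in $k$, so $D_k/k\to0$ a.s.\ by the Borel--Cantelli lemma.
At step $n$ the walker is performing the excursion $e_{M_n}$, whence
$M_n-D_{M_n}\leq X_n\leq M_n$. Thus $X_n/M_n\to1$ and, in the same way,
$\bbX_t/\bbM_t\to1$ a.s. In particular both walks tend to $+\infty$. Using
\eqref{massimo} and $x_k/k\to\bbE[Z_0]$, we conclude that the velocities
exist and are given by
\begin{equation}\label{velocita}
v_Y=\frac{\bbE[Z_0]}{\mu[1]}\,,\qquad v_\bbY=\frac{\bbE[Z_0]}{\mu[1/r]}\,.
\end{equation}
This proves Theorem \ref{teo1}--(i). \qed

\section{Proof of Theorem \ref{teo1}: the ballistic and sub--ballistic regimes}
\label{regimi}

Part (iv) is the combination of \eqref{velocita} and \eqref{masse}. Looking
at the first term of \eqref{defS} for the lower bound, and using
$Z_k\geq d$ for the upper bound, we get
\begin{equation}\label{confronto}
\bbE\big[e^{(1-\la)Z_0-(1+\la)Z_{-1}}\big]\leq\Sigma
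\leq\sum_{i\geq1}e^{-2\la di}\,\bbE\big[e^{(1-\la)Z_0}\big]\,.
\end{equation}
So $\Sigma$ and $\bbE[e^{(1-\la)Z_0}]$ are both finite under the hypothesis
of (ii), and both infinite under the hypothesis of (iii). Hence (ii) and
(iii) follow from (iv). For the last sentence of (iii), suppose that
$\bbE[Z_{-1}|Z_0]\leq A$ for a constant $A$. By the conditional Jensen
inequality, the left side of \eqref{confronto} is then at least
$e^{-(1+\la)A}\,\bbE[e^{(1-\la)Z_0}]$. This completes the proof of Theorem
\ref{teo1}. \qed

\begin{proof}[Proof of Theorem \ref{teo2}--(ii)]
Since $\bbQ[1/r]=\mu[1/r]/\mu[1]$, the formula for $v_\bbY$ and the claims on
$\bbQ[1/r]$ follow from \eqref{velocita} and \eqref{masse}. By
\eqref{taglio}, $p_{0,k}\leq B\theta^{|k|-1}$. So $\varphi$ is bounded, and
under $\bP_0^\om$ the martingale $X_n-\sum_{m<n}\varphi(\om_m)$ has
increments bounded in $L^2$. It is therefore a.s.\ $o(n)$, and \eqref{medie}
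gives $X_n/n\to\bbQ[\varphi]$. We saw in Section \ref{lgn} that
$X_n/n\to1/\mu[1]$. Thus $\bbQ[\varphi]=1/\mu[1]\in(0,\infty)$, and the
formula for $v_Y$ follows from \eqref{velocita}.
\end{proof}

\end{document}
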